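\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newcommand{\TFAG}{\mathrm{TFAG}}
\newcommand{\Graphs}{\mathrm{Graphs}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbf{K}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof that Torsion-Free Abelian Groups are\\ Borel Complete and $a\Delta^1_2$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shelah and Ulrich proved that $\TFAG$, the theory of torsion-free abelian groups, is $a\Delta^1_2$-complete provided that $ZFC^- +$ ``$\kappa(\omega)$ exists'' has no transitive model. We give a short proof which needs no such hypothesis. It also yields the Borel completeness of $\TFAG$, due to Paolini and Shelah and to Laskowski and Ulrich. We take one Fra\"{\i}ss\'e limit of finite vector spaces, and code each graph by the kernel of a homomorphism from a direct sum of subgroups of $\Q$ onto this limit.
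\end{abstract}

\section{Introduction}

Friedman and Stanley \cite{FS} proposed comparing classification problems for countable structures by means of Borel maps. For a sentence $\Phi$ of $\mathcal{L}_{\omega_1\omega}$, write $\Mod(\Phi)$ for the standard Borel space of its models with universe $\omega$.

\begin{definition}
A \emph{reduction} of $\Phi$ to $\Psi$ is a map $F:\Mod(\Phi)\to\Mod(\Psi)$ such that $A\cong B$ exactly when $F(A)\cong F(B)$. Write $\Phi\leq_B\Psi$ if there is a Borel reduction. Write $\Phi\leq_{a\Delta^1_2}\Psi$ if there are a $\Sigma^1_2$ formula and a $\Pi^1_2$ formula, with real parameters, which in the universe and in each forcing extension define the graph of one and the same reduction.

Call $\Psi$ \emph{Borel complete} if $\Phi\leq_B\Psi$ for all $\Phi$, and \emph{$a\Delta^1_2$-complete} if $\Phi\leq_{a\Delta^1_2}\Psi$ for all $\Phi$.
\end{definition}

The theory $\Graphs$ of a symmetric irreflexive relation is Borel complete \cite{FS}, and Friedman and Stanley asked whether the same is true of $\TFAG$. Hjorth \cite{Hjorth} showed that isomorphism on $\Mod(\TFAG)$ is not Borel, and Downey and Montalb\'an \cite{DM} showed that it is a complete analytic set. The next advance was the main theorem of Shelah and Ulrich \cite{SU}. In it, $ZFC^-$ is set theory without the power set axiom, and $\kappa(\omega)$ is the first $\omega$-Erd\H{o}s cardinal.

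\begin{theorem}[Shelah--Ulrich]\label{SUThm}
If $ZFC^-+$ ``$\kappa(\omega)$ exists'' has no transitive model, then $\Graphs\leq_{a\Delta^1_2}\TFAG$, and so $\TFAG$ is $a\Delta^1_2$-complete.
\end{theorem}

The question was then settled by Paolini and Shelah \cite{PS} and, by a different method, by Laskowski and Ulrich \cite{LU1,LU2}. Crittenden and Harrison-Trainor \cite{CH} have recently simplified the first proof, and the second is extended to further classes of modules in \cite{LU3}. Our purpose is to give a simpler proof of this known result:

\begin{theorem}\label{Main}
There is a continuous reduction of $\Graphs$ to $\TFAG$. Hence $\TFAG$ is Borel complete.
\end{theorem}

\begin{corollary}\label{Cor}
The conclusion of Theorem~\ref{SUThm} holds in $ZFC$, with no further hypothesis.
\end{corollary}

The corollary follows because every Borel reduction is an $a\Delta^1_2$ reduction. Indeed, isomorphism is $\Sigma^1_1$, so it is a $\Pi^1_2$ property of a Borel code that it defines the graph of a reduction. By Shoenfield's theorem, $\Pi^1_2$ statements persist to all forcing extensions.

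Like \cite{SU} and \cite{LU1}, we pass through groups with named subgroups.

\begin{definition}
A \emph{tagged space} is a structure $\overline N=(N,N_n:n<\omega)$, where $N$ is a countable vector space over $\F$ and the \emph{tags} $N_n$ are subspaces of $N$. Thus isomorphisms must carry the $n$-th tag onto the $n$-th tag. Say that $\overline N$ is \emph{padded} if $N_0=N_1=N$.
\end{definition}

In Section~\ref{groups} we turn padded tagged spaces into torsion-free groups. The corresponding step of \cite{SU}, which is quoted in \cite{LU1} and generalized in \cite{LU2}, first makes the group free, then makes the tags pure, and then codes the tags by algebraically independent $p$-adic integers. We replace these three reductions by a single kernel. The ingredients are familiar. Augmentation maps and padding appear in \cite{SU}, and marking subgroups by infinite divisibility is classical (see \cite{Hjorth}). In finite rank, the link between such groups and spaces with distinguished subspaces is part of the theory of almost completely decomposable groups \cite{Arnold}.

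In Section~\ref{graphs} we code graphs into tagged spaces. The closest earlier argument, and the shortest we know of, is that of Laskowski and Ulrich \cite{LU1,LU2}. We owe to them the key trick: when amalgamating, put each unwanted vector into a fresh tag, so that the set of untagged vectors carries information. The coding of pairs by three-term sums is also theirs. They build a limit with a distinguished basis and an equivalence relation on that basis. They then lift permutations of the classes by a back-and-forth argument adapted from \cite{BFKL}. Finally they link two copies of the limit into an ``engine'' in which the equivalence relation is invariant.

Our change is to use a \emph{linear} map onto a fixed space in place of the equivalence relation. The partition into fibres of a linear map is named by one tag, its kernel, so no engine is needed. No basis has to be maintained in the limit, and the lifting follows at once from the uniqueness of Fra\"{\i}ss\'e limits. Fra\"{\i}ss\'e's theorem is the only result quoted in Sections~\ref{groups} and~\ref{graphs}. We do not discuss the separate results of \cite{SU} on Schr\"oder--Bernstein properties.

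\section{A Reduction to $\TFAG$}\label{groups}

Notation: $(p_n:n<\omega)$ lists the odd primes without repetition. For $r\in\Z[\frac1{p_n}]$, let $\bar r\in\F$ be its residue modulo $2$. If $G$ is a subgroup of a rational vector space, then $\Q G$ is its span, and $p^\infty G=\bigcap_k p^kG$.

\begin{definition}\label{GDef}
Suppose $\overline N$ is a padded tagged space. Let $E_N$ be the rational vector space with basis $(e_{n,a}:n<\omega,\ a\in N)$, and define subgroups of $E_N$ by
\[
H_n=\bigoplus_{a\in N_n}\Z[\tfrac1{p_n}]\,e_{n,a},\qquad H=\bigoplus_{n<\omega}H_n .
\]
Let $\varepsilon:H\to N$ be the homomorphism with $\varepsilon(re_{n,a})=\bar r a$, and put $G(\overline N)=\ker\varepsilon$.
\end{definition}

Note that $\varepsilon[H_n]=N_n$, so $\varepsilon$ is onto. Also $2H\subseteq G(\overline N)\subseteq H$, so $G(\overline N)$ is a countably infinite torsion-free abelian group.

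\begin{theorem}\label{Kernel}
Suppose $\overline N,\overline N'$ are padded tagged spaces. Then $\overline N\cong\overline N'$ if and only if $G(\overline N)\cong G(\overline N')$.
\end{theorem}

\begin{proof}
Write $G=G(\overline N)$, and let $G',H',H'_n,\varepsilon'$ be the objects built from $\overline N'$. If $h:\overline N\cong\overline N'$, then $e_{n,a}\mapsto e_{n,h(a)}$ induces an isomorphism $h_*:H\to H'$ with $\varepsilon'h_*=h\varepsilon$. Hence $h_*[G]=G'$.

For the converse, we recover each $H_n$ from $G$. We have $\Q G=\Q H=\bigoplus_n\Q H_n$; let $\rho_n$ be the projection onto the $n$-th summand. We claim that
\begin{equation}\label{recover}
\Q H_n=\Q(p_n^\infty G)\qquad\text{and}\qquad H_n=\rho_n[G].
\end{equation}
The subgroup $2H_n$ of $G$ is $p_n$-divisible, while $p_n^\infty\Z[\frac1{p_m}]=0$ for $m\neq n$. So $2H_n\subseteq p_n^\infty G\subseteq p_n^\infty H=H_n$, which gives the first equation. For the second, clearly $\rho_n[G]\subseteq H_n$. Given $x\in H_n$, choose $m\in\{0,1\}$ different from $n$. As $N_m=N$, the element $x-e_{m,\varepsilon(x)}$ lies in $G$, and $\rho_n$ sends it to $x$.

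Now an isomorphism $G\to G'$ extends to a linear isomorphism $f:\Q G\to\Q G'$. By the first equation in (\ref{recover}), $f$ maps each $\Q H_n$ onto $\Q H'_n$, and so commutes with the projections. By the second, $f[H_n]=H'_n$ for all $n$. Hence $f$ induces an isomorphism $N\cong H/G\to H'/G'\cong N'$, which takes $N_n=\varepsilon[H_n]$ onto $N'_n=\varepsilon'[H'_n]$.
\end{proof}

\section{Coding Graphs into $\TFAG$}\label{graphs}

We now prove Theorem~\ref{Main}. Let $V$ be the $\F$-space with basis
\[
S=\{v_i:i<\omega\}\cup\{v_{ij}:\{i,j\}\in[\omega]^2\},
\]
where $v_{ij}=v_{ji}$. Let $W$ be the span of $\{v_i:i<\omega\}$. For a graph $\Gamma$ on $\omega$, let $W_\Gamma$ be the span of the vectors $v_i+v_j+v_{ij}$ for which $\{i,j\}$ is an edge of $\Gamma$.

The argument divides into two lemmas. The first codes graphs by subspaces together with the set $S$, and the second replaces $S$ by subspaces.

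\begin{lemma}\label{Code}
Graphs $\Gamma,\Gamma'$ on $\omega$ are isomorphic if and only if there is $g\in GL(V)$ with $g[S]=S$, $g[W]=W$ and $g[W_\Gamma]=W_{\Gamma'}$.
\end{lemma}

\begin{lemma}\label{Lift}
There are a tagged space $\overline M=(M,M_n:n<\omega)$ and a linear surjection $\pi:M\to V$ such that for every $g\in GL(V)$,
\[
g[S]=S\iff \pi h=g\pi\text{ for some }h\in\mathrm{Aut}(\overline M).
\]
\end{lemma}

We first check that these give the theorem.

\begin{proof}[Proof of Theorem~\ref{Main}]
Fix $\overline M$ and $\pi$ from Lemma~\ref{Lift}. Let $\overline N_\Gamma$ be the padded tagged space with universe $M$ whose tags are, in order,
\[
M,\quad M,\quad \ker\pi,\quad \pi^{-1}[W],\quad \pi^{-1}[W_\Gamma],\quad M_0,\quad M_1,\quad M_2,\ \ldots
\]
A map $h\in GL(M)$ carries $\ker\pi$ onto itself just when $\pi h=g\pi$ for some $g\in GL(V)$. So the isomorphisms $\overline N_\Gamma\to\overline N_{\Gamma'}$ are exactly the $h\in\mathrm{Aut}(\overline M)$ such that $\pi h=g\pi$ for some $g\in GL(V)$ with $g[W]=W$ and $g[W_\Gamma]=W_{\Gamma'}$. By the two lemmas and Theorem~\ref{Kernel},
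\[
\Gamma\cong\Gamma'\iff\overline N_\Gamma\cong\overline N_{\Gamma'}\iff G(\overline N_\Gamma)\cong G(\overline N_{\Gamma'}).
\]

Each $G(\overline N_\Gamma)$ is an infinite subgroup of the fixed countable group $E_M$. Whether a given $v\in V$ lies in $W_\Gamma$ depends on only finitely much of $\Gamma$, namely on the pairs $\{i,j\}$ such that $v_{ij}$ occurs in $v$. So whether a given $x\in E_M$ lies in $G(\overline N_\Gamma)$ also depends on only finitely much of $\Gamma$. Fix an enumeration of $E_M$, and copy $G(\overline N_\Gamma)$ onto $\omega$ by listing its elements in order. The resulting member of $\Mod(\TFAG)$ depends continuously on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Code}]
Given $\sigma:\Gamma\cong\Gamma'$, let $g(v_i)=v_{\sigma(i)}$ and $g(v_{ij})=v_{\sigma(i)\sigma(j)}$.

For the converse, observe that for $i\neq j$,
\begin{equation}\label{edge}
\{i,j\}\text{ is an edge of }\Gamma\iff v_i+v_j+s\in W_\Gamma\text{ for some }s\in S.
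\end{equation}
From left to right, take $s=v_{ij}$. From right to left, a sum of $k$ distinct generators of $W_\Gamma$ involves exactly $k$ doubly indexed basis vectors. The vector $v_i+v_j+s$ is nonzero and involves at most one, so it is a single generator, necessarily $v_i+v_j+v_{ij}$.

Any $g$ as in the statement permutes $S\cap W=\{v_i:i<\omega\}$. By (\ref{edge}), the induced permutation of $\omega$ is an isomorphism from $\Gamma$ to $\Gamma'$.
\end{proof}

For Lemma~\ref{Lift} we recall Fra\"{\i}ss\'e's theorem \cite[Theorem 7.1.2]{Hodges}. Let $\K$ be a nonempty class of finite structures in a countable language, with countably many isomorphism types. Suppose $\K$ is closed under isomorphism and substructures, and has the joint embedding and amalgamation properties. Then, up to isomorphism, there is exactly one countable homogeneous structure with age $\K$, called the \emph{limit} of $\K$. Here the \emph{age} of a structure is the class of finitely generated structures embeddable in it, and \emph{homogeneous} means that isomorphisms between finitely generated substructures extend to automorphisms.

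\begin{proof}[Proof of Lemma~\ref{Lift}]
Let $\K$ be the class of finite tagged spaces $(A,A_n:n<\omega)$ equipped with a linear map $\pi_A:A\to V$, such that:
\begin{itemize}
\item[(a)] $A_n=0$ for all but finitely many $n$;
\item[(b)] $\pi_A(a)\in S$ whenever $a\in A\setminus\bigcup_nA_n$.
\end{itemize}
The language consists of $+$, $0$, a predicate for each tag, and for each $v\in V$ a predicate $P_v$ naming the fibre $\pi_A^{-1}(v)$. Clearly $\K$ is closed under substructures, and by (a) it has countably many isomorphism types. The zero space embeds in every member of $\K$, so joint embedding will follow from amalgamation.

To amalgamate $B,C\in\K$ over a common substructure $A$, take a vector space $D=B+C$ in which $B\cap C=A$. Let $\pi_D$ be the linear map extending $\pi_B$ and $\pi_C$. For the finitely many $d\in D\setminus(B\cup C)$, use (a) to choose distinct indices $n(d)$ with $B_{n(d)}=C_{n(d)}=0$. Put
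\[
D_{n(d)}=\{0,d\},\qquad D_n=B_n+C_n\ \text{ for all other }n.
\]
Then $D_n\cap B=B_n$ for every $n$. This is clear for $n=n(d)$. For other $n$, if $b\in B_n$, $c\in C_n$ and $b+c\in B$, then $c\in A\cap C_n=A_n\subseteq B_n$, so $b+c\in B_n$. Symmetrically $D_n\cap C=C_n$, so $B$ and $C$ are substructures of $D$. Condition (a) holds in $D$. So does (b), since every element of $D\setminus\bigcup_n D_n$ lies in $B$ or in $C$. Thus $D\in\K$.

Let $(\overline M,\pi)$ be the limit of $\K$. It is the union of a chain from $\K$, so $\overline M$ is a tagged space, $\pi:M\to V$ is linear, and (b) holds in it. For any $v\in V$, the space $A=\{0,a\}$ with $\pi_A(a)=v$, $A_0=A$ and all other tags zero belongs to $\K$, and so embeds in the limit. Hence $\pi$ is onto. When $v\in S$ we may instead take all the tags to be zero. Together with (b), this shows that
\[
\pi[X]=S,\qquad\text{where } X=M\setminus\textstyle\bigcup_nM_n .
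\]

Suppose $\pi h=g\pi$ with $h\in\mathrm{Aut}(\overline M)$. Then $h[X]=X$, so $g[S]=g\pi[X]=\pi h[X]=S$.

Conversely, suppose $g[S]=S$. Replacing $\pi_A$ by $g\pi_A$ merely permutes the names of the predicates $P_v$, and it maps $\K$ onto $\K$. So $(\overline M,g\pi)$ is also a countable homogeneous structure with age $\K$. By uniqueness of the limit, there is an isomorphism $h:(\overline M,g\pi)\to(\overline M,\pi)$. This says precisely that $h\in\mathrm{Aut}(\overline M)$ and $\pi h=g\pi$.
\end{proof}

Theorem~\ref{Main} is now proved, and with it Corollary~\ref{Cor} and Theorem~\ref{SUThm}.

\begin{remark}
The groups obtained are of a very restricted form. For each $n$, the class $\K$ has arbitrarily large members with $A_n=A$ and $\pi_A=0$, so every tag of $\overline N_\Gamma$ is infinite. Hence the group $H$ of Definition~\ref{GDef} is isomorphic to $H_*=\bigoplus_{n}\bigoplus_\omega\Z[\frac1{p_n}]$, whatever $\Gamma$ is. So all the groups in the range of the reduction are isomorphic to groups lying between $2H_*$ and $H_*$.
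\end{remark}

\end{document}
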